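\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{{\mathcal F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\E}{{\mathbb E}}

\title{Picker-Chooser games and expectation thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The threshold bias of a Picker-Chooser game on an increasing family lies, up to a constant factor, between the reciprocals of the threshold and of the expectation threshold of the family. Nenadov conjectured that the second always gives the right order, as it does for fixed graph games. We disprove this conjecture by constructing a property of $n$-vertex graphs with expectation threshold $O(\log\log n/\log n)$ for which Chooser wins even the unbiased game. Apart from the factor $\log\log n$, this gap is the largest possible. It arises because Picker may be able to win each of two games with a large bias and yet be unable to win both at once with bias one.
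\end{abstract}

\section{Introduction} \label{intro}

Waiter-Client games, which Beck~\cite{Beck02} introduced as Picker-Chooser games, are played on a finite set $X$ with $|X|\geq 2$, called the \emph{board}. Fix a positive integer $b$, the \emph{bias}, and a family $\F$ of subsets of $X$. The families on which we play are always increasing and satisfy $\emptyset\notin\F$ and $X\in\F$. In every round of the $(b:1)$ game $(X,\F)$, Waiter puts forward $b+1$ elements that have not been offered before. Client keeps one of them and the other $b$ are discarded. Play stops when fewer than $b+1$ such elements are left. Waiter wins if the set of elements kept by Client belongs to $\F$, and otherwise Client wins. The game with $b=1$ is called \emph{unbiased}.

Client ends up with about a $1/(b+1)$ fraction of the board, and much of the interest in these games comes from comparing his set with a random set of that density. Bednarska-Bzd\c ega, Hefetz and \L uczak~\cite{BHL} made this comparison for copies of a fixed graph $H$ in $K_n$. Let $m(H)$ be the largest ratio of edges to vertices in a subgraph of $H$. If $b$ is a large multiple of $n^{1/m(H)}$, then some subgraph of $H$ has fewer than one expected copy, and Client can avoid $H$. They conjectured that when $b$ is at most a small multiple of $n^{1/m(H)}$, Waiter can force the expected number of copies of $H$ up to a constant factor. They proved this for trees and for complete graphs other than $K_5$, and Nenadov~\cite{N23} proved it for every $H$. Thus in fixed graph games the only obstacle Waiter faces is a first moment. It is natural to ask whether the same is true in every game.

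Three parameters make this question precise. Let $\tau(\F)$ be the largest integer $t\geq1$ such that Waiter wins when he offers $t$ elements per round. Offering fewer elements never hurts him, so he wins the $(b:1)$ game exactly when $b<\tau(\F)$. The \emph{threshold} $p_c(\F)$ is the value of $p$ for which a random subset of $X$, containing each element independently with probability $p$, lies in $\F$ with probability $1/2$. A collection $\G$ of sets \emph{covers} $\F$ if every member of $\F$ contains a member of $\G$. The \emph{expectation threshold} $q(\F)$ of Kahn and Kalai~\cite{KK} is the largest $p$ for which some cover satisfies $\sum_{A\in\G}p^{|A|}\leq 1/2$. The following two results relate these parameters.

\begin{theorem}[Nenadov~\cite{N26}] \label{th::Nen}
Every family $\F$ satisfies
$$
\frac{1}{128\,p_c(\F)}\leq\tau(\F)<\frac{1}{q(\F)}\,.
$$
\end{theorem}

\begin{theorem}[Park and Pham~\cite{PP}] \label{th::PP}
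There is a constant $L\geq1$ such that $p_c(\F)\leq L\,q(\F)\log|X|$ for every family $\F$ on $X$.
\end{theorem}

Together they give
\begin{equation} \label{eq::known}
\frac{1}{128L\log|X|}\leq\tau(\F)\,q(\F)<1\,.
\end{equation}
The logarithm in Theorem~\ref{th::PP} is needed, but its usual cause is a local defect, such as an isolated vertex, which Waiter can prevent. For example, for Hamiltonicity $p_c$ has order $\log n/n$, whereas $\tau$ has order $n$~\cite{BHKL}, which is also the order of $1/q$. Such examples led Nenadov to propose a characterization of the threshold bias of all Waiter-Client games.

\begin{conjecture}[{\cite[Conjecture 1.5]{N26}}] \label{conj}
There is a constant $\alpha>0$ such that $\tau(\F)\,q(\F)\geq\alpha$ for every family $\F$.
\end{conjecture}

Our main result is that this conjecture is false, and that the lower bound in~\eqref{eq::known} is the correct one up to a factor of order $\log\log|X|$. The counterexamples are \emph{graph properties on $n$ vertices}, that is, families on the board $E(K_n)$ which are invariant under permutations of the vertices.

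\begin{theorem} \label{th::main}
There is a constant $D'$ such that the following holds.
\begin{enumerate}[(i)]
\item For every sufficiently large $n$ there is a graph property $\cP$ on $n$ vertices such that Client wins the unbiased game $(E(K_n),\cP)$, although
$$
q(\cP)\leq D'\,\frac{\log\log n}{\log n}\,.
$$
\item For all integers $b\geq1$, $K\geq2$ and $n\geq K^{D'Kb}$ there is a graph property $\cP$ on $n$ vertices with $\tau(\cP)=b$ and $q(\cP)<2/(Kb)$.
\end{enumerate}
\end{theorem}

Part (ii) shows that the failure is not confined to bounded biases: for every positive integer function $b(n)=o(\log n)$ there are graph properties with $\tau=b(n)$ and $\tau q\to0$. The proof bounds the fractional expectation threshold of~\cite{FKNP,Tal} in the same way, so passing to fractional covers does not repair the conjecture.

Theorem~\ref{th::main} follows from a result which does not mention thresholds of random sets at all. In a Maker-Breaker game, a player who can reach each of two goals can reach both at the cost of a constant factor in the bias, by attending to them in turn. Waiter has no such guarantee.

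\begin{theorem} \label{th::two}
There is a constant $D$ such that for all integers $b\geq1$, $K\geq2$ and $n\geq K^{DKb}$ there are graph properties $\cP_1$ and $\cP_2$ on $n$ vertices satisfying the following.
\begin{enumerate}[(i)]
\item $\tau(\cP_1)\geq K(b+1)$ and $\tau(\cP_2)\geq K(b+1)$.
\item Client wins the $(b:1)$ game $(E(K_n),\cP_1\cap\cP_2)$. Moreover, if he makes all his choices uniformly at random, then he wins with probability at least $1-e^{-n}$ against every strategy of Waiter.
\end{enumerate}
\end{theorem}

For $b=1$ the loss $K$ can have order $\log n/\log\log n$. This too is nearly the worst case.

\begin{proposition} \label{prop::upper}
Any two families on the same board $X$ satisfy
$$
\tau(\F_1\cap\F_2)\geq\frac{\min\{\tau(\F_1),\tau(\F_2)\}}{256L\log|X|}\,.
$$
\end{proposition}

Theorem~\ref{th::two} also excludes a whole class of possible replacements for $q$ in Conjecture~\ref{conj}. Parameters of threshold type usually change by at most a constant factor when two families are intersected, and no such parameter can determine the threshold bias.

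\begin{corollary} \label{cor::noparameter}
Let $\rho$ assign a positive number to every family, and suppose that for some constant $\Lambda$ we always have $\rho(\F_1\cap\F_2)\leq\Lambda\max\{\rho(\F_1),\rho(\F_2)\}$. Then there are no positive constants $\alpha,\beta$ such that $\alpha\leq\tau(\F)\rho(\F)\leq\beta$ for all $\F$.
\end{corollary}

Let us describe the construction. To win one of our games, Waiter must make Client claim one of many \emph{cores}, and also an edge in each of the small \emph{boxes} attached to that core. The cores lie in one part of the board and the boxes in another, so a single game is easy: Waiter obtains a core and then offers its boxes. However, the cores are chosen at random, and Waiter cannot bring more than a few of them close to completion before he has discarded many edges. The boxes are random too, and any large set of discarded edges in their part of the board contains a whole box of almost every core. We arrange that the cores of each game lie almost entirely in the part that holds the boxes of the other. Whatever Waiter does first, he ruins all but a few cores in one of the two games, and Client can defend against those few.

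The weight function we use is that of Erd\H os and Selfridge~\cite{ES}, in the form Beck gave it for Waiter-Client games. Admitting sets to the potential only when they become dangerous is also a device of Beck~\cite{Beck08}. Our bound on $q$ is the standard argument with spread measures~\cite{FKNP,Tal}. Sets formed from a core and a transversal of small boxes were used by Lovett, Solomon and Zhang~\cite{LSZ} to construct an intersecting family of $w$-sets with spread of order $\log w/\log\log w$. Their boxes are the same for all sets, whereas here it is essential that each core has its own.

Our examples require the bias to be at most logarithmic in the size of the board. We do not decide whether Conjecture~\ref{conj} holds for larger biases; see the end of Section~\ref{sec::graphs}.

\subsection{Notation and terminology}

Logarithms are natural. We identify a graph on the vertex set $[n]$ with its set of edges, and let permutations of $[n]$ act on edges and on sets of edges in the obvious way. In a game in progress, $C_r$ is the set of elements kept by Client in the first $r$ rounds and $W_r$ is the set of elements discarded in these rounds. Thus $|C_r|=r$ and $|W_r|=br$. A \emph{random Client} chooses uniformly from each offer, independently of the past.

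The paper is organized as follows. In Section~\ref{sec::conj} we deduce Theorem~\ref{th::main} and Corollary~\ref{cor::noparameter} from Theorem~\ref{th::two}, and prove Proposition~\ref{prop::upper}. Section~\ref{sec::growing} gives a strategy for Client against a family of sets that grows during the game. The cores and boxes are constructed in Section~\ref{sec::prob}. Section~\ref{sec::criteria} contains a winning criterion for each player, and in Section~\ref{sec::graphs} we apply these criteria to prove Theorem~\ref{th::two}.

\section{Conjunctions of games} \label{sec::conj}

In a $(b:1)$ game, define the \emph{weight} of a set $A\subseteq X$ after round $r$ by
$$
w_r(A)=\begin{cases}(b+1)^{-|A\setminus C_r|}&\text{if }A\cap W_r=\emptyset,\\ 0&\text{otherwise.}\end{cases}
$$
Note that $w_r(A)=1$ whenever $A\subseteq C_r$.

\begin{lemma} \label{lem::average}
For every set $A$ and every offer in round $r+1$, the average of $w_{r+1}(A)$ over Client's $b+1$ choices is at most $w_r(A)$.
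\end{lemma}

\begin{proof}
We may assume that $A\cap W_r=\emptyset$. If the offer misses $A$, the weight does not change. If it meets $A$ in one element, the weight is multiplied by $b+1$ when Client keeps that element, and becomes $0$ otherwise. If it meets $A$ in two or more elements, the weight becomes $0$.
\end{proof}

\begin{lemma} \label{lem::spread}
Let $Q\geq2$ be an integer and let $\F_1,\F_2$ be families on the same board with $\tau(\F_1),\tau(\F_2)\geq Q$. Then $q(\F_1\cap\F_2)<2/Q$.
\end{lemma}

\begin{proof}
For $a\in\{1,2\}$, let $U_a$ be the final set of a random Client when Waiter follows a winning strategy for $\F_a$ with bias $Q-1$. Take $U_1$ and $U_2$ to be independent. By Lemma~\ref{lem::average}, for every set $A$ we have $\Pr(A\subseteq U_a)\leq w_0(A)=Q^{-|A|}$. Hence
$$
\Pr(A\subseteq U_1\cup U_2)\leq\sum_{A'\subseteq A}\Pr(A'\subseteq U_1)\Pr(A\setminus A'\subseteq U_2)\leq(2/Q)^{|A|}.
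$$
The set $U_1\cup U_2$ always belongs to $\F_1\cap\F_2$. So every cover $\G$ of this family satisfies
$$
1\leq\sum_{A\in\G}\Pr(A\subseteq U_1\cup U_2)\leq\sum_{A\in\G}(2/Q)^{|A|},
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop::upper}]
Let $Q=\min\{\tau(\F_1),\tau(\F_2)\}$. The claim is trivial if $Q=1$. Otherwise combine Lemma~\ref{lem::spread} with the lower bound in~\eqref{eq::known}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th::main}]
Let $b$, $K$, $n$, $\cP_1$ and $\cP_2$ be as in Theorem~\ref{th::two}. We may assume that $D\geq 2$, so that $N=\binom n2\geq b(b+1)$. Let $\cP$ consist of the graphs that belong to $\cP_1\cap\cP_2$ or have at least $\lfloor N/b\rfloor$ edges.

If Waiter offers $b$ edges per round, then Client receives $\lfloor N/b\rfloor$ edges and loses. If Waiter offers $b+1$ edges per round, then Client receives only $\lfloor N/(b+1)\rfloor<\lfloor N/b\rfloor$ edges, and he can avoid $\cP_1\cap\cP_2$. Therefore $\tau(\cP)=b$. Every cover of $\cP$ covers $\cP_1\cap\cP_2$, so Lemma~\ref{lem::spread} gives
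$$
q(\cP)\leq q(\cP_1\cap\cP_2)<\frac{2}{K(b+1)}\,.
$$
This proves (ii) for any $D'\geq D$.

For (i), take $b=1$ and $K=\lfloor\log n/(D\log\log n)\rfloor$. For large $n$ we have $K\geq2$ and $K^{DK}\leq n$. The resulting property has $\tau(\cP)=1$ and $q(\cP)<1/K\leq 2D\log\log n/\log n$. Thus $D'=2D$ works for both parts.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor::noparameter}]
Suppose that $\alpha$ and $\beta$ exist, and apply Theorem~\ref{th::two} with $b=1$. Then $\rho(\cP_a)\leq\beta/(2K)$ for $a\in\{1,2\}$, and $\tau(\cP_1\cap\cP_2)=1$. Hence $\alpha\leq\rho(\cP_1\cap\cP_2)\leq\Lambda\beta/(2K)$, which fails for large $K$.
\end{proof}

\section{Growing Family Theorem} \label{sec::growing}

A cover is a collection of sets which Client decides to avoid before the game begins. Our counterexamples have no cheap cover, so Client will have to select the sets to avoid as the game unfolds.

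A \emph{declaration rule} assigns to every history of $r\geq1$ rounds a finite, possibly empty, list of subsets of $X$. We say that these sets are \emph{declared} after round $r$. The \emph{price} of a set $A$ declared after round $r$ is $(b+1)^{-|A\setminus C_r|}$. Sets are counted with multiplicity.

\begin{theorem} \label{th::growing}
Suppose that in every play of a $(b:1)$ game on $X$, the total price of the declared sets is at most $\varepsilon$. Then, against any strategy of Waiter, the final set of a random Client contains a declared set with probability at most $\varepsilon$. If $\varepsilon<1$, then Client has a strategy which ensures that his final set contains no declared set.
\end{theorem}

\begin{proof}
Let $\Phi_r$ be the sum of $w_r(A)$ over the sets $A$ declared up to and including round $r$, and let $\Pi_r$ be the total price of these sets. Then $\Phi_0=\Pi_0=0$. By Lemma~\ref{lem::average}, the total weight of the sets declared up to round $r$ does not increase in expectation during round $r+1$. A set declared after round $r+1$ adds at most its price to $\Phi_{r+1}$. Hence $\Phi_r-\Pi_r$ is a supermartingale, and after the last round $r^*$ we have
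$$
\E\,\Phi_{r^*}\leq\E\,\Pi_{r^*}\leq\varepsilon\,.
$$
If $C_{r^*}$ contains a declared set then $\Phi_{r^*}\geq1$, which proves the first assertion.

If $\varepsilon<1$, it follows that Waiter has no strategy which always forces Client to claim a declared set. The game is finite and has perfect information, so Client has a strategy which always avoids these sets.
\end{proof}

\section{Probabilistic tools} \label{sec::prob}

We first fix the parameters and record a tail estimate. We then use it twice, to construct the cores and the boxes.

\subsection{Preliminaries}

In this section and in Section~\ref{sec::graphs}, $b\geq1$, $K\geq2$ and $n\geq K^{DKb}$ are integers, where $D\geq240$ is a sufficiently large absolute constant. Since $n\geq4^D$, we may assume that $n$ exceeds any given absolute constant. Let $E=E(K_n)$ and
$$
Q=K(b+1),\qquad s=\left\lfloor\frac{n}{800K}\right\rfloor,\qquad k=\lceil n^{3/2}\rceil,\qquad d=\lceil n^{5/4}\rceil,\qquad m=n^2(2Q)^k.
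$$
As $Q\leq2Kb$ and $1600K\leq K^{12}$, we have
\begin{equation} \label{eq::nlarge}
(1600K)^{10Q}\leq K^{240Kb}\leq n\,.
\end{equation}
In particular,
\begin{equation} \label{eq::small}
K\leq Q\leq\log n\qquad\text{and}\qquad s\geq\frac{n}{1600K}\geq\frac{n}{1600\log n}\,.
\end{equation}
By~\eqref{eq::small}, all the asymptotic estimates below are uniform in $b$ and $K$.

\begin{lemma} \label{lem::tail}
Let $\U$ be a collection of subsets of $E$. For each $U\in\U$, let $\mathcal E_1(U),\ldots,\mathcal E_m(U)$ be independent events, each of probability at most $1/m$. Then with probability at least $3/4$, for every $U\in\U$ fewer than $n^2$ of these $m$ events occur.
\end{lemma}

\begin{proof}
For a fixed $U$, the probability that at least $n^2$ of the events occur is at most $\binom{m}{n^2}m^{-n^2}\leq1/(n^2)!$. There are at most $2^{n^2/2}$ sets $U$, and $2^{n^2/2}/(n^2)!<1/4$.
\end{proof}

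\subsection{Cores and boxes}

The first lemma provides cores which appear in every subset of $Y$ of density about $1/Q$, while a subset of slightly smaller density comes close to very few of them.

\begin{lemma} \label{lem::cores}
Let $Y\subseteq E$ satisfy $|Y|\geq sn/2$. Then there are $k$-element sets $S_1,\ldots,S_m\subseteq Y$ with the following properties.
\begin{enumerate}[(i)]
\item Every subset of $Y$ of size $\lfloor|Y|/Q\rfloor$ contains some $S_i$.
\item For every $C\subseteq E$ with $|C|\leq|Y|/(16Q)$, fewer than $n^2$ indices $i$ satisfy $|S_i\setminus C|\leq d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the sets $S_i$ independently and uniformly among the $k$-element subsets of $Y$. By~\eqref{eq::small} we have $k\leq|Y|/(2Q)$. So if $U\subseteq Y$ has size $\lfloor|Y|/Q\rfloor$, then
$$
\Pr(S_i\subseteq U)\geq\left(\frac{|U|-k+1}{|Y|}\right)^k\geq(2Q)^{-k}=\frac{n^2}{m}\,.
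$$
Thus $U$ contains no $S_i$ with probability at most $e^{-n^2}$, and (i) fails with probability at most $2^{n^2/2}e^{-n^2}<1/4$.

Now fix $C$ as in (ii), and list the elements of $S_i$ in random order. Any $k-d$ given positions of the list are all occupied by elements of $C$ with probability at most $(16Q)^{-(k-d)}$. Therefore
$$
m\Pr(|S_i\setminus C|\leq d)\leq m\binom kd(16Q)^{d-k}\leq n^2\,4^{-k}(16Q)^d\leq1\,,
$$
where the last inequality holds because $d\log(16Q)=O(n^{5/4}\log\log n)=o(k)$. By Lemma~\ref{lem::tail}, (ii) fails with probability at most $1/4$. Hence some choice of the sets satisfies both (i) and (ii).
\end{proof}

The second lemma provides $m$ systems of boxes such that every large set contains a box from almost all of the systems. This is where we need the full strength of~\eqref{eq::nlarge}.

\begin{lemma} \label{lem::boxes}
Let $Z\subseteq E$ satisfy $|Z|\geq2s^2$. Then there are collections $\B_1,\ldots,\B_m$, each consisting of pairwise disjoint $Q$-element subsets of $Z$, with the following property. For every $W\subseteq E$ with $|W\cap Z|\geq2s^2$, there are fewer than $n^2$ indices $i$ for which $W$ contains no member of $\B_i$.
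\end{lemma}

\begin{proof}
Let $t=\lfloor s^2/Q\rfloor$. Independently for each $i$, draw $tQ$ elements of $Z$ uniformly without replacement, and let $\B_i$ consist of the $t$ consecutive blocks of length $Q$ in this sequence.

Fix $W$ with $|W\cap Z|\geq2s^2$. Before each draw, at least $s^2$ elements of $W\cap Z$ are still available. So, whatever the earlier draws were, the next element lies in $W$ with probability at least $s^2/n^2\geq(1600K)^{-2}$. By~\eqref{eq::nlarge}, each block is therefore contained in $W$ with probability at least
$$
(1600K)^{-2Q}\geq n^{-1/5},
$$
conditionally on the earlier blocks. By~\eqref{eq::small} we have $t\geq n^2/(\log n)^4$ and $\log m=O(n^{3/2}\log\log n)$. Consequently
$$
\Pr(W\text{ contains no member of }\B_i)\leq\exp(-tn^{-1/5})\leq\exp(-n^{7/4})\leq1/m\,.
$$
The result now follows from Lemma~\ref{lem::tail}.
\end{proof}

\section{Winning criteria} \label{sec::criteria}

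In this section $X$ is an arbitrary board. A \emph{pattern} is a pair $(S,\B)$, where $S$ is a non-empty subset of $X$, the \emph{core}, and $\B$ is a collection of pairwise disjoint non-empty subsets of $X$, the \emph{boxes}. A set \emph{realizes} the pattern if it contains the core and meets every box. A set \emph{destroys} the pattern if it contains a box. For a non-empty list $\A$ of patterns, let $\langle\A\rangle$ be the increasing family of all sets which realize at least one pattern in $\A$. Patterns in a list are counted with multiplicity.

We begin with the criterion for Waiter.

\begin{lemma} \label{lem::waiter}
Let $Y\subseteq X$ and let $Q\geq2$ be an integer. Suppose that every box of every pattern in $\A$ is a $Q$-element subset of $X\setminus Y$, and that every subset of $Y$ of size $\lfloor|Y|/Q\rfloor$ contains the core of a pattern in $\A$. Then $\tau(\langle\A\rangle)\geq Q$.
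\end{lemma}

\begin{proof}
Waiter first offers $\lfloor|Y|/Q\rfloor$ disjoint $Q$-element subsets of $Y$. Client's set now contains the core of some pattern $(S,\B)$ in $\A$. The boxes in $\B$ are disjoint and none of their elements has been offered, so Waiter can offer them one after another. Client's set then realizes $(S,\B)$.
\end{proof}

The criterion for Client is a consequence of Theorem~\ref{th::growing}.

\begin{corollary} \label{cor::client}
Let $b,d,R,T$ be positive integers with $T(b+1)\leq|X|$. Let $\A_1$ and $\A_2$ be lists of patterns whose cores have more than $d$ elements, and suppose that the following conditions hold.
\begin{enumerate}[(i)]
\item For every $C\subseteq X$ of size $T$, at most $R$ patterns $(S,\B)$ in the two lists together satisfy $|S\setminus C|\leq d$.
\item For every $W\subseteq X$ of size $bT$, there is $a(W)\in\{1,2\}$ such that $W$ destroys all but at most $R$ patterns in $\A_{a(W)}$.
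\end{enumerate}
Let $\varepsilon=2R(b+1)^{-d}$. Then in the $(b:1)$ game $(X,\langle\A_1\rangle\cap\langle\A_2\rangle)$, a random Client loses with probability at most $\varepsilon$ against any strategy of Waiter. If $\varepsilon<1$, then Client has a winning strategy.
\end{corollary}

\begin{proof}
The game lasts at least $T$ rounds. We use the following declaration rule.

\medskip
\noindent\textbf{Rule I:} After round $r\leq T$, declare the core $S$ of each pattern in either list for which $|S\setminus C_{r-1}|=d+1$ and $|S\setminus C_r|=d$.

\medskip
\noindent\textbf{Rule II:} After round $T$, let $a=a(W_T)$. Declare also the core $S$ of each pattern in $\A_a$ which is not destroyed by $W_T$ and satisfies $|S\setminus C_T|>d$.

\medskip
Nothing is declared later. The quantity $|S\setminus C_r|$ starts above $d$ and decreases by $0$ or $1$ in each round. So Rule I applies to a pattern exactly once if $|S\setminus C_T|\leq d$, and never otherwise. By (i) it makes at most $R$ declarations, and by (ii) Rule II makes at most $R$ more. Each declared set has price at most $(b+1)^{-d}$, so in every play the total price is at most $\varepsilon$.

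Suppose that Client loses. Then his final set realizes some pattern $(S,\B)$ in $\A_a$, where $a=a(W_T)$. This final set is disjoint from $W_T$ and meets every box in $\B$, so $W_T$ does not destroy the pattern. Hence $S$ has been declared, by Rule I if $|S\setminus C_T|\leq d$ and by Rule II otherwise. Thus Client can lose only by claiming a declared set, and both assertions follow from Theorem~\ref{th::growing}.
\end{proof}

\section{Graph games} \label{sec::graphs}

We now return to the parameters of Section~\ref{sec::prob} and assemble the two properties. Since they must be invariant under relabelling, we place their cores in two graphs which overlap little however their vertices are permuted.

\begin{proof}[Proof of Theorem~\ref{th::two}]
Let $Y_1\subseteq E$ be a complete bipartite graph with parts of sizes $s$ and $n-s$. Let $Y_2\subseteq E$ be the $s$th power of a Hamilton cycle, which is $2s$-regular. Then
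$$
sn/2\leq|Y_a|\leq sn\qquad\text{for }a\in\{1,2\}.
$$
Every edge of a copy of $Y_1$ meets the part of size $s$, and each vertex of that part has degree $2s$ in any copy of $Y_2$. Hence, for all permutations $\pi$ and $\sigma$ of $[n]$,
\begin{equation} \label{eq::overlap}
|\pi Y_1\cap\sigma Y_2|\leq2s^2.
\end{equation}

For $a\in\{1,2\}$, let $S^a_1,\ldots,S^a_m$ be given by Lemma~\ref{lem::cores} with $Y=Y_a$. Let $\B^a_1,\ldots,\B^a_m$ be given by Lemma~\ref{lem::boxes} with $Z=E\setminus Y_a$; this is allowed since $|Z|\geq\binom n2-sn\geq2s^2$. Let $\A_a$ be the list of the $n!\,m$ patterns
$$
(\pi S^a_i,\ \pi\B^a_i),\qquad\text{where $\pi$ is a permutation of $[n]$ and }1\leq i\leq m,
$$
and put $\cP_a=\langle\A_a\rangle$. Each $\cP_a$ is an increasing graph property which contains $K_n$ and does not contain the empty graph.

By Lemma~\ref{lem::cores}(i), the patterns of $\A_a$ in which $\pi$ is the identity satisfy the hypotheses of Lemma~\ref{lem::waiter} with $Y=Y_a$. Hence $\tau(\cP_a)\geq Q=K(b+1)$, which proves (i).

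For (ii) we apply Corollary~\ref{cor::client} with $X=E$,
$$
T=\left\lfloor\frac{sn}{32Q}\right\rfloor\qquad\text{and}\qquad R=2\,n!\,n^2.
$$
We have $T(b+1)\leq sn\leq|E|$, and all cores have $k>d$ elements.

Let $C\subseteq E$ have size $T$. Then $|C|\leq|Y_a|/(16Q)$ for both values of $a$. For each $a$ and each $\pi$, Lemma~\ref{lem::cores}(ii) applied to $\pi^{-1}C$ shows that fewer than $n^2$ indices $i$ satisfy $|\pi S^a_i\setminus C|\leq d$. Summing over $a$ and $\pi$ gives condition (i) of the corollary.

Next let $W\subseteq E$ have size $bT$. Using $T\geq sn/(64Q)$, $b\geq(b+1)/2$ and $n\geq800Ks$, we obtain
\begin{equation} \label{eq::W}
|W|\geq\frac{b+1}{2}\cdot\frac{sn}{64Q}=\frac{sn}{128K}\geq6s^2.
\end{equation}
We claim that there is $a\in\{1,2\}$ such that
\begin{equation} \label{eq::outside}
|W\setminus\pi Y_a|\geq2s^2\qquad\text{for every permutation }\pi.
\end{equation}
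Otherwise there are $\pi$ and $\sigma$ with $|W\setminus\pi Y_1|<2s^2$ and $|W\setminus\sigma Y_2|<2s^2$. By~\eqref{eq::overlap},
$$
|W|\leq|W\setminus\pi Y_1|+|W\setminus\sigma Y_2|+|\pi Y_1\cap\sigma Y_2|<6s^2,
$$
contrary to~\eqref{eq::W}.

Fix $a$ as in~\eqref{eq::outside}. For each $\pi$, the set $\pi^{-1}W$ has at least $2s^2$ edges in $E\setminus Y_a$. By Lemma~\ref{lem::boxes}, $W$ destroys the pattern $(\pi S^a_i,\pi\B^a_i)$ for all but fewer than $n^2$ indices $i$. Summing over $\pi$ gives condition (ii) of the corollary.

Finally, since $d\geq n^{5/4}$ and $n$ is large,
$$
\varepsilon=2R(b+1)^{-d}\leq4\,n!\,n^2\,2^{-d}\leq e^{-n}.
$$
Corollary~\ref{cor::client} now gives both assertions of (ii).
\end{proof}

We close with two questions that our method leaves open. Both are tied to the estimate $(1600K)^{-2Q}\geq n^{-1/5}$ in Lemma~\ref{lem::boxes}, which says that a box has a reasonable chance of being discarded in full.

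First, this estimate is the source of the factor $\log\log n$ in Theorem~\ref{th::main}(i). By that theorem and~\eqref{eq::known}, the smallest value of $\tau(\F)q(\F)$ over families on $E(K_n)$ lies between constant multiples of $1/\log n$ and $\log\log n/\log n$. We do not know its exact order.

Second, the estimate requires $Q=O(\log n)$. Our construction therefore says nothing about families with $q(\F)\leq1/\log|X|$, which include the games whose threshold bias is polynomial in $n$. We have been able neither to prove nor to refute Conjecture~\ref{conj} under this additional assumption. Theorem~\ref{th::main}(ii) shows that if the conjecture does hold for all sufficiently large biases, then ``sufficiently large'' must mean at least of order $\log|X|$.

\end{document}
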